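\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\Follow}{\textsc{Follow}}
\newcommand{\row}{\textsc{row}}
\newcommand{\col}{\textsc{col}}
\newcommand{\tie}{\textsc{tie}}

\title{Shortest $k$-Link Paths in Monge Graphs in Near-Linear Time by a Steered Searchlight}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

In \cite{AST}, Aggarwal, Schieber and Tokuyama studied the following problem. A {\it Monge graph} has nodes $0,1,\dots,n$ and, for each $i<j$, a link from $i$ to $j$ of real weight $w(i,j)$, where
\begin{equation}\label{monge}
w(i,j)+w(i',j')\leq w(i,j')+w(i',j)\qquad\text{for } i\leq i'<j\leq j'.
\end{equation}
Given $k$, one must find a lightest path from $0$ to $n$ with exactly $k$ links. The weights are not stored, but any one of them can be evaluated in constant time.

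Several familiar optimization problems reduce to this one:
\begin{itemize}
\item Optimal scalar quantization, and $k$-means clustering on the line. (See \cite{Wu,Gronlund}.)
\item The construction of optimal prefix codes with bounded word length. (See \cite{LP}.)
\item Finding a $k$-gon of largest area or perimeter in a convex polygon. (See \cite{AST}.)
\end{itemize}

A question going back to \cite{AST} (see also \cite{Wan}) is whether the problem can be solved in time $n(\log n)^{O(1)}$, for every $k$ and regardless of the size of the weights. The natural approach is to charge a penalty $\lambda$ for each link and to drop the constraint. The penalized problem is easy. The difficulty lies in finding the right $\lambda$ without bisecting numerically.

Our first goal is to answer this question affirmatively. The starting point is the ``searchlight'' that Lahiri, Robinson and Klassen \cite{LRK} devised for the elastic matching of piecewise linear curves. In their grid, a refraction law determines a locally optimal path from one parameter, its initial slope. Only the slopes for which the path meets a grid vertex matter, and the next such slope can be read off after the traversed part of the path has been straightened. They visit these slopes one after another. We also organize our problem as a family of paths through a grid, in which each vertex has a critical parameter and the traversed part is summarized in a small record. We then steer the beam, so that most vertices are never visited. Our second goal is to apply the same steering to the refraction law of \cite{LRK} itself, which yields an exact near-linear algorithm for unbalanced optimal transport on the line.

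The $k$-link problem has a long history. Matrix searching \cite{SMAWK} solves it in time $O(nk)$. In \cite{AST}, Megiddo's parametric search \cite{Megiddo} is used to obtain $O(n\sqrt{k\log n}+n\log n)$. For integer weights of size at most $U$, bisection gives a near-linear bound with a factor $\log U$; see \cite{AST,BLP}.

Schieber \cite{Schieber} applied parametric search recursively and obtained $n\,2^{O(\sqrt{\log k\log\log n})}$ for $k=\Omega(\log n)$. This is the best general bound known to us, and the work closest to ours; the idea of producing trial penalties from smaller instances of the same problem is already there. Wan \cite{Wan} obtained $O(\sqrt{nk(n-k)\log n\log(n-k)})$, which answers the question when $k$ or $n-k$ is polylogarithmic.

Unbalanced transport with Kullback--Leibler penalties includes the Hellinger--Kantorovich, or Wasserstein--Fisher--Rao, distance \cite{LMS,CPSV}. Its connection with elastic shape distances was found in \cite{BHK}; see also \cite{CI}. On the line, S\'ejourn\'e, Vialard and Peyr\'e \cite{SVP} gave a Frank--Wolfe iteration with linear cost per step, and this is the basis of the sliced distances in \cite{Bonet}. Exact one-dimensional algorithms are known for partial transport \cite{BC,Bai}. For Kullback--Leibler penalties we know of no earlier exact algorithm that runs in subquadratic time.

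The new results are these:
\begin{itemize}
\item A deterministic algorithm for the $k$-link problem that runs in time $O(n\log^6n)$ and only adds, subtracts and compares weights (Theorem \ref{main}).
\item A Las Vegas algorithm that solves unbalanced transport between $N$ weighted points on the line exactly, in expected time $O(N\log^5N)$ (Theorem \ref{transport} and Corollary \ref{line}).
\item A search theorem from which both follow (Theorem \ref{search}).
\end{itemize}
The search follows the path to a nearby vertex, called a guide, and checks at short intervals that the true target is still in the beam. As in the halving algorithm of online learning \cite{Littlestone}, only logarithmically many guides can be wrong. The new point is that a wrong guide is abandoned almost at once. Each level of recursion then loses a factor $1+O(1/\log n)$, instead of a factor $\log n$.

We do {\it not} try to optimize the powers of the logarithm, and we make no claim about practical speed. All running times count operations on real numbers at unit cost.

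Section 2 collects standard facts about penalties. Section 3 describes the tree of beams for a Monge graph. In Section 4 we isolate the properties of this tree that we need, and define the search. Section 5 bounds its cost and proves the main theorem. Section 6 treats unbalanced transport, and Section 7 gives examples.

\section{Basic Penalty Construction for Monge Graphs}

All paths in the graph start at $0$. For $1\leq y\leq x\leq n$, let $f_y(x)$ be the least weight of a $y$-link path to $x$, and put $f_0(0)=0$. The facts in this section are known (see \cite{AST,BLP}); we prove them for completeness.

\begin{lemma}\label{exchange}
Let $P=(p_0,\dots,p_a)$ and $Q=(q_0,\dots,q_b)$ be paths with $p_a\leq q_b$ and $1\leq b\leq a$, and let $0\leq e\leq a-b$. In time $O(n)$ we can construct a path to $p_a$ with $a-e$ links and a path to $q_b$ with $b+e$ links, whose total weight is at most that of $P$ and $Q$.
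\end{lemma}

\begin{proof}
Let $i\geq0$ be the least index with $p_{i+e+1}\leq q_{i+1}$. It exists, since $i=b-1$ qualifies. We have $q_i\leq p_{i+e}$, trivially if $i=0$ and by minimality otherwise. Take the paths
$$(q_0,\dots,q_i,p_{i+e+1},\dots,p_a)\quad\text{and}\quad(p_0,\dots,p_{i+e},q_{i+1},\dots,q_b).$$
Only two links have changed, and (\ref{monge}) applies to $q_i\leq p_{i+e}<p_{i+e+1}\leq q_{i+1}$.
\end{proof}

A {\it target} is a grid vertex $(x,y)$ with $2\leq y\leq x\leq n$. Its {\it height} is $x$, and its {\it key} is
$$\delta(x,y)=f_{y-1}(x)-f_y(x).$$
A path to $x$ is {\it $\lambda$-optimal} if it minimizes its weight plus $\lambda$ times its number of links. That number is then called a {\it $\lambda$-count} of $x$. Every initial part of a $\lambda$-optimal path is $\lambda$-optimal.

\begin{lemma}\label{counts}
The key $\delta(x,y)$ is nonincreasing in $y$ and nondecreasing in $x$. The $\lambda$-counts of a node $x\geq1$ are the integers from
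$$d^-_\lambda(x)=1+\#\{y:\delta(x,y)>\lambda\}\quad\text{to}\quad d^+_\lambda(x)=1+\#\{y:\delta(x,y)\geq\lambda\}.$$
In particular, $d^-_\lambda$ and $d^+_\lambda$ are nondecreasing in $x$, and $\delta(x,y)=\lambda$ if and only if both $y-1$ and $y$ are $\lambda$-counts of $x$.
\end{lemma}

\begin{proof}
Lemma \ref{exchange} with $e=1$ gives
$$2f_y(x)\leq f_{y+1}(x)+f_{y-1}(x),\qquad f_{y-1}(x)+f_y(x+1)\leq f_y(x)+f_{y-1}(x+1).$$
These are the two monotonicity statements. The rest follows because $y\mapsto f_y(x)+\lambda y$ is convex, with successive differences $\lambda-\delta(x,y)$.
\end{proof}

We put $d^\pm_\lambda(0)=0$. We also need a folklore data structure, often called the Li Chao tree.

\begin{lemma}\label{envelope}
A set of nodes $i$, each carrying a number $g_i$, can be stored so that each of the following takes time $O(\log n)$ in the worst case:
\begin{enumerate}
\item inserting a node, while keeping the old version usable;
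\item finding a member that minimizes $g_i+w(i,x)$, for a given $x$ larger than all members.
\end{enumerate}
\end{lemma}

\begin{proof}
At each position $x\in\{1,\dots,n\}$, rank the members as follows. First come those with $i<x$, in order of $g_i+w(i,x)$, with ties going to the larger index. The others follow in order of index. By (\ref{monge}), for $i<i'$ the positions at which $i'$ is ahead of $i$ form a final segment of $\{1,\dots,n\}$.

Take a balanced search tree on the positions, in which each tree node holds at most one member. To insert, start at the root. If the tree node is vacant, store the member there. Otherwise compare the member with the resident at the position of that tree node, and keep the winner. The loser can be ahead of the winner on only one side of this position. Pass it to the child on that side, or drop it if there is no such child.

The best member at $x$ never leaves the search path to $x$, so a query need only scan this path. An insertion alters one path, and copying that path preserves the old version.
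\end{proof}

\section{Beam Structure for Monge Graphs}

For $2\leq x\leq n+1$, remove from $\reals$ all keys of height less than $x$. Each of the remaining open intervals $J$ is a {\it state of level $x$}. Its {\it children} are the states of level $x+1$ contained in it. Thus the states form a tree, whose root is $\reals$ at level $2$.

Let $J$ be a state of level $x$. By Lemma \ref{counts}, each node $i<x$ has a single $\lambda$-count $d(i)$, which is the same for all $\lambda\in J$. For $z\geq x$ put
$$E_e(z)=\min\{f_e(i)+w(i,z): i<x,\ d(i)=e\}.$$
We represent the state by $x$, the endpoints of $J$, the integer $d=d(x-1)$, and the structures of Lemma \ref{envelope} for $E_{d-1}$ and $E_d$. Both structures are nonempty, because they contain the last two nodes of an optimal path to $x-1$. This record plays the part of the straightened path in \cite{LRK}: the next critical parameter can be read from it.

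\begin{lemma}\label{children}
Let $J$ be a state of level $x\leq n$, and put $\kappa=E_{d-1}(x)-E_d(x)$. If $\kappa\in J$, then $(x,d+1)$ is the only target of height $x$ with key in $J$, and its key is $\kappa$. If $\kappa\notin J$, there is no such target. The children of $J$ are the nonempty sets among $J\cap(-\infty,\kappa)$ and $J\cap(\kappa,\infty)$. Each child can be computed in time $O(\log n)$, together with its values of $d(x)$ and $f_{d(x)}(x)$ and the last link of an optimal path to $x$.
\end{lemma}

\begin{proof}
Let $\lambda\in J$, and let $(i,x)$ be the last link of a $\lambda$-optimal path. This path has $d(i)+1$ links. By Lemma \ref{counts}, $d(i)\leq d$ and $d(i)+1\geq d$. The optimal penalized weight is therefore the smaller of
$$E_{d-1}(x)+\lambda d\quad\text{and}\quad E_d(x)+\lambda(d+1),$$
and each of these is the penalized weight of an actual path. So the only $\lambda$-count of $x$ is $d$ if $\lambda>\kappa$, and $d+1$ if $\lambda<\kappa$. If $\lambda=\kappa$, the counts are $d$ and $d+1$. Lemma \ref{counts} now identifies the keys and the children.

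In the right child, insert $x$ into the structure for $E_d$, with the value $f_d(x)=E_{d-1}(x)$. In the left child, keep $E_d$ and start $E_{d+1}$ with the single node $x$ and the value $f_{d+1}(x)=E_d(x)$.
\end{proof}

For a target $u$, the states containing its key form a path $\Pi(u)$ descending from the root. Their levels do not exceed the height of $u$, and the last of them has $\kappa=\delta(u)$. So computing $\Pi(u)$ gives the key of $u$. The {\it beam} $B(J)$ is the set of targets whose key lies in $J$.

\begin{lemma}\label{beam}
Let $J$ be a state of level $x$. In time $O(\ell\log n)$ we can list, for each height $z\leq n$ with $x\leq z<x+\ell$, the interval of integers $y$ such that $(z,y)\in B(J)$. When this interval has exactly one element, we also obtain its key.
\end{lemma}

\begin{proof}
Descend from $J$ for $\ell$ steps, or until level $n+1$, once always taking the leftmost child and once always taking the rightmost. Let $d'(z)$ and $d''(z)$ be the counts found. They are the $\lambda$-counts of $z$ for $\lambda\in J$ near the left and the right end of $J$, respectively. By Lemma \ref{counts}, $\delta(z,y)\in J$ if and only if $d''(z)<y\leq d'(z)$. If only one $y$ qualifies, the two descents have computed $f_y(z)$ and $f_{y-1}(z)$.
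\end{proof}

\begin{lemma}\label{thin}
If $B(J)$ has no target of height $z$, where $z\leq n$, then it has at most one target of each smaller height.
\end{lemma}

\begin{proof}
The node $z$ has a single $\lambda$-count $b$, the same for all $\lambda\in J$. A lightest $b$-link path $(q_0,\dots,q_b)$ to $z$ is $\lambda$-optimal for all $\lambda\in J$. For these $\lambda$, the only $\lambda$-count of $q_e$ is $e$; otherwise, replacing an initial part of the path would give a second count for $z$. If $q_e\leq x<q_{e+1}$, Lemma \ref{counts} shows that all $\lambda$-counts of $x$ lie in $\{e,e+1\}$. Hence $\delta(x,y)\in J$ forces $y=e+1$.
\end{proof}

\section{Preliminaries on Steering a Searchlight}

{\bf Definition of {\it searchlight system}:} A searchlight system of size $N\geq4$ and step cost $\tau\geq1$ consists of a rooted tree of {\it states} and a set of at most $N^2$ {\it targets}, with the following properties.
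\begin{enumerate}
\item[(S1)] Each state $\nu$ has an integer level $\lev(\nu)\in[0,N]$, larger than that of its parent. It has at most three children, which can be computed from $\nu$ in time $O(\tau)$ without destroying $\nu$.
\item[(S2)] Each target $u$ has an integer height $h(u)\leq N$ and a path $\Pi(u)$ descending from the root, whose states have level at most $h(u)$. We write
$$B(\nu)=\{u:\nu\in\Pi(u)\},\qquad B(\nu,\ell)=\{u\in B(\nu):h(u)<\lev(\nu)+\ell\}.$$
\item[(S3)] For $\ell\geq1$, the set $B(\nu,\ell)$ can be computed in time $O(\tau\ell)$, as a list of $O(\ell)$ intervals in a fixed numbering of the targets.
\item[(S4)] If $B(\nu,1)$ is empty, then $\nu$ has at most one child, and no path $\Pi(u)$ ends at $\nu$.
\end{enumerate}

By Lemmas \ref{children} and \ref{beam}, a Monge graph with $n\geq3$ gives such a system, with $N=n+1$ and $\tau=\log_2n$.

A {\it test} decides whether $u\in B(\nu)$. The answer is no if $h(u)<\lev(\nu)$. Otherwise (S3) gives the answer in time $O(\tau(h(u)-\lev(\nu)+1))$. Given $\nu\in\Pi(u)$, a {\it direct step} tests the children of $\nu$; it either finds the next state of $\Pi(u)$ or shows that $\Pi(u)$ ends at $\nu$. Direct steps alone would compute $\Pi(u)$ in time $O(\tau N^2)$.

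Put $L=\lceil\log_2N\rceil^2$. The procedure $\Follow(\nu,u,t)$ requires
\begin{equation}\label{pre}
u\in B(\nu)\quad\text{and}\quad h(u)<\lev(\nu)+L^{t+1}.
\end{equation}
Let $z=\lev(\nu)+L^t$. The procedure is to return the states of $\Pi(u)$ from $\nu$ up to the first one of level at least $z$, or up to the end of $\Pi(u)$ if there is no such state.

For $t=0$ it makes one direct step. For $t\geq1$ it keeps a current state $\mu$, initially $\nu$, and possibly a target $v$ called the {\it guide}, initially absent. It repeats the following round while $\lev(\mu)<z$.
\begin{enumerate}
\item If there is no guide and $B(\mu,1)$ is empty, move $\mu$ to its only child and end the round.
\item If there is no guide, choose one from the set of {\it candidates}
$$C(\mu)=\{v\in B(\mu):h(v)<z\},$$
which contains $B(\mu,1)$ and so is nonempty.
\item Let $(\mu_0,\dots,\mu_p)$ be the list returned by $\Follow(\mu,v,t-1)$.
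\item If $\lev(\mu_p)\geq\lev(\mu)+L^{t-1}$ and $u\in B(\mu_p)$, move $\mu$ along the list to $\mu_p$. The round is a {\it success}.
\item Otherwise the round is a {\it failure}. By bisection, find the last $\mu_r$ with $u\in B(\mu_r)$, and move $\mu$ along the list to it. Discard the guide, and make a direct step for $u$. Stop if $\Pi(u)$ has ended.
\end{enumerate}
The output is the list of states through which $\mu$ has passed, cut off after the first one of level at least $z$.

\begin{lemma}\label{correct}
The procedure returns the specified list. A call has at most $L$ successes, not counting those of its subcalls. After a failure with guide $v$, either the call stops, or $\mu$ is the first state of $\Pi(u)$ that is not on $\Pi(v)$.
\end{lemma}

\begin{proof}
We use induction on $t$; the case $t=0$ is clear. The state $\mu$ always lies on $\Pi(u)$, by (S4) in Step 1 and by the tests in Steps 4 and 5. It also lies on $\Pi(v)$ as long as $v$ is the guide. Since $h(v)<z\leq\lev(\mu)+L^t$, the subcall satisfies (\ref{pre}).

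Two descending paths in a tree share an initial part and nothing else, so the bisection in Step 5 is valid. If $r<p$, then $\mu_{r+1}$ is on $\Pi(v)$ but not on $\Pi(u)$. If $r=p$, the round failed because the list was short, so $\Pi(v)$ ends at $\mu_p$. In both cases $\mu_r$ is the last common state of the two paths.

Every round raises the level of $\mu$ or stops the call. A success starts below level $z$ and raises the level by at least $L^{t-1}$, so there are at most $L$ successes.
\end{proof}

It remains to say how guides are chosen. We call a rule for Step 2 {\it thrifty} if it takes time $O(\tau L^t)$ per choice, and if every call chooses $O(\log N)$ guides, not counting those of its subcalls. For a random rule, the second bound is required in expectation.

\begin{lemma}\label{random}
In any searchlight system, choosing a uniformly random candidate is thrifty.
\end{lemma}

\begin{proof}
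The time bound follows from (S3). Order the candidates by the number of states that their paths share with $\Pi(u)$, from fewest to most. Suppose there are $c$ candidates and the guide has rank $r$. By Lemma \ref{correct}, at most $c-r$ candidates remain once it is discarded, and the candidate set never grows. The harmonic numbers satisfy $H_c=1+\frac1c\sum_{r=1}^cH_{c-r}$. By induction, the expected number of guides is at most $H_c\leq1+2\ln N$.
\end{proof}

\begin{lemma}\label{deterministic}
The system of a Monge graph has a deterministic thrifty rule.
\end{lemma}

\begin{proof}
Let $x^*=\min(z-1,n)$. If there are candidates of height $x^*$, choose the one with median second coordinate. By Lemma \ref{counts}, its key is a median of their keys. If there are none, Lemma \ref{thin} shows that there is at most one candidate of each height. Lemma \ref{beam} then supplies all their keys, and we choose a candidate with median key. Either choice takes time $O(L^t\log n)$.

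After a guide is discarded, the interval of $\mu$ no longer contains its key, by Lemma \ref{correct}. The interval therefore lies on one side of that key. So a discarded guide of the first kind at least halves the number of candidates of height $x^*$, and one of the second kind at least halves the number of all candidates. Each of these numbers is at most $n$ when its kind is first used. Hence a call chooses at most $2(1+\log_2n)$ guides.
\end{proof}

\section{Statement and Proof of the Main Theorem}

\begin{thm}\label{search}
In a searchlight system of size $N$ and step cost $\tau$, the path of any given target can be computed in expected time $O(\tau N\log^5N)$. If the system has a deterministic thrifty rule, this bound holds deterministically.
\end{thm}

\begin{proof}
Use a thrifty rule, and let $G=O(\log N)$ bound the expected number of guides in a call. Define $T$ by $L^T\leq N<L^{T+1}$. For $t\leq T$, let $K_t$ be the largest expected cost of a call with parameter $t$ that satisfies (\ref{pre}).

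By (\ref{pre}), each test for $u$ in such a call costs $O(\tau L^{t+1})$. In particular $K_0=O(\tau L)$. Now let $t\geq1$. There are at most $L$ successes, and in expectation at most $G$ failures. A success uses one test and a failure uses $O(\log N)$ tests. The expected number of tests is thus $O(L+G\log N)=O(L)$. Step 1, the choice of guides and the handling of lists together cost $O(\tau L^{t+1})$ in expectation.

There is one subcall for each success or failure. Conditionally on everything that precedes it, a subcall has expected cost at most $K_{t-1}$. Hence, for a constant $A$,
$$K_t\leq(L+G)K_{t-1}+A\tau L^{t+2}.$$
Dividing by $L^t$ and iterating, we get
$$\frac{K_T}{L^T}\leq(T+1)\Big(1+\frac GL\Big)^TO(\tau L^2).$$
Since $T\leq\log_2N$, we have $TG/L=O(1)$. Therefore $K_T=O(\tau L^T\log^5N)$.

Finally, call $\Follow(\cdot,u,T)$ from the root, and then repeatedly from the last state returned, until $\Pi(u)$ ends. Condition (\ref{pre}) holds because $h(u)\leq N<L^{T+1}$, and at most $N/L^T+1$ calls are needed. For a deterministic rule, the same argument applies without expectations.
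\end{proof}

\begin{thm}\label{main}
For every Monge graph on the nodes $0,\dots,n$ and every $1\leq k\leq n$, a lightest $k$-link path from $0$ to $n$ can be found deterministically in time $O(n\log^6n)$. The only operations performed on weights are addition, subtraction and comparison.
\end{thm}

\begin{proof}
We may assume $k\geq2$ and $n\geq3$. By Theorem \ref{search} and Lemma \ref{deterministic}, we can compute $\Pi(n,k)$ within the stated time. Its last state gives $\lambda=\delta(n,k)$, and $k$ is a $\lambda$-count of $n$ by Lemma \ref{counts}.

Now descend twice from the root to level $n+1$: once to the state whose right endpoint is $\lambda$, and once to the state whose left endpoint is $\lambda$. Each step is decided by comparing $\lambda$ with $\kappa$. By Lemma \ref{children}, this takes time $O(n\log n)$. It produces paths $P$ and $Q$ to $n$ that are optimal for penalties slightly below and slightly above $\lambda$, respectively. By continuity both are $\lambda$-optimal. They have $a=d^+_\lambda(n)$ and $b=d^-_\lambda(n)$ links, and $b\leq k\leq a$.

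Apply Lemma \ref{exchange} with $e=k-b$. The two new paths have the same total number of links as $P$ and $Q$, and no greater total weight, so both are $\lambda$-optimal. One of them has exactly $k$ links, and it is therefore a lightest such path.
\end{proof}

\section{Algorithm for Exact Unbalanced Transport on the Line}

Let $a_1,\dots,a_m$ and $b_1,\dots,b_n$ be positive masses, and let $\rho,\sigma>0$. Let the costs $c_{ij}\in\reals\cup\{\infty\}$ be available in constant time, and suppose that
\begin{equation}\label{monge2}
c_{ij}+c_{kl}\leq c_{il}+c_{kj}\qquad\text{for } i<k,\ j<l.
\end{equation}
We assume that every row and every column has a finite entry. A {\it plan} is a matrix $\pi\geq0$ that vanishes on the infinite cells. Writing $r$ and $s$ for its row and column sums, we wish to minimize
$$\mathcal E(\pi)=\sum_{i,j}c_{ij}\pi_{ij}+\rho\sum_i\Big(r_i\log\frac{r_i}{a_i}-r_i+a_i\Big)+\sigma\sum_j\Big(s_j\log\frac{s_j}{b_j}-s_j+b_j\Big),$$
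with $\infty\cdot0=0$. In this section $\exp$ and $\log$ also count as unit-cost operations.

By (\ref{monge2}), if the cells $(i,l)$ and $(k,j)$ are finite, with $i\leq k$ and $j\leq l$, then so are $(i,j)$ and $(k,l)$. It follows that $(1,1)$ and $(m,n)$ are finite. It also follows that the finite cells of each row form an interval whose endpoints are nondecreasing in the row, and likewise for columns. One sweep finds the row intervals in time $O(m+n)$. Moreover, any subrectangle whose first and last cells are finite again has a finite entry in every row and column.

{\bf Definition of {\it ray}:} A ray is a sequence of finite cells starting at $(1,1)$, together with real numbers $\varphi_i$ and $\psi_j$ for the rows and columns visited, such that $\varphi_i+\psi_j=c_{ij}$ on each visited cell. Put
$$R_i=\sum_{p\leq i}a_pe^{-\varphi_p/\rho},\qquad S_j=\sum_{p\leq j}b_pe^{-\psi_p/\sigma}.$$
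The move out of a cell $(i,j)$ must be one of the following.
\begin{itemize}
\item \row: to $(i+1,j)$, if $R_i<S_j$.
\item \col: to $(i,j+1)$, if $R_i>S_j$.
\item \tie: to $(i+1,j+1)$, if $R_i=S_j$. In this case we require $\varphi_{i+1}+\psi_j\leq c_{i+1,j}$ and $\varphi_i+\psi_{j+1}\leq c_{i,j+1}$.
\end{itemize}
A ray {\it closes} at $(k,l)$ if this is its last cell and $R_k=S_l$.

\begin{remark}
Take $\rho=\sigma=1$, and put $W_{ij}=e^{-c_{ij}/2}$ and $H_{ij}=e^{\psi_j-\varphi_i}$. A \row\ move gives $H_{i+1,j}/H_{ij}=(W_{i+1,j}/W_{ij})^2$, which is the refraction law for the P-segments of \cite{LRK}. The two inequalities in a \tie\ correspond to their range of admissible slopes at a vertex.
\end{remark}

Write $\bar c_{ij}=c_{ij}-\varphi_i-\psi_j$. These numbers also satisfy (\ref{monge2}).

\begin{lemma}\label{feasible}
If a ray has reached $(i,j)$, then $\bar c\geq0$ on $[1,i]\times[1,j]$. This remains true if the conditions comparing $R$ with $S$ are dropped from the definition.
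\end{lemma}

\begin{proof}
We use induction on the moves. When row $i+1$ is entered from $(i,j)$, we have $\bar c_{ij}=0$ and $\bar c_{i+1,j}\geq0$. For $l<j$, (\ref{monge2}) gives $\bar c_{i+1,l}\geq\bar c_{il}+\bar c_{i+1,j}\geq0$. Columns are treated in the same way, and $\bar c=0$ on the newly visited cell.
\end{proof}

\begin{lemma}\label{closing}
Exactly one ray closes at $(m,n)$. For this ray, the plan in which $\pi_{ij}$ is the length of $[R_{i-1},R_i]\cap[S_{j-1},S_j]$ minimizes $\mathcal E$.
\end{lemma}

\begin{proof}
The function $\mathcal E$ is continuous and coercive on plans, so it has a minimizer. By strict convexity, all minimizers have the same $r$ and $s$. These are positive, because $t\log t$ has slope $-\infty$ at $0$ and every row and column has a finite cell. For a plan with positive marginals, put $\varphi_i=-\rho\log(r_i/a_i)$ and $\psi_j=-\sigma\log(s_j/b_j)$. Then $\partial\mathcal E/\partial\pi_{ij}=\bar c_{ij}$ on the finite cells. By convexity, the plan is optimal if and only if $\bar c\geq0$ everywhere and $\bar c=0$ on its support.

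We now use the classical uncrossing argument \cite{Hoffman}. Among the optimal plans, choose one that maximizes $\sum ij\,\pi_{ij}$. Suppose $\pi_{il},\pi_{kj}>0$ with $i<k$ and $j<l$. Then (\ref{monge2}) forces $\bar c_{ij}=\bar c_{kl}=0$, and shifting mass to these two cells preserves optimality and increases the sum. So no such pair exists, and $\pi$ is the plan of overlaps described in the statement. Its support, with $\varphi$ and $\psi$, is a ray closing at $(m,n)$.

Conversely, take any ray closing at $(m,n)$. Its plan of overlaps is supported on the visited cells and has marginals $a_ie^{-\varphi_i/\rho}$ and $b_je^{-\psi_j/\sigma}$. By Lemma \ref{feasible}, this plan is optimal. The optimal marginals are unique, so $\varphi$ and $\psi$ are unique, and they determine the moves.
\end{proof}

Next we show how to compare a number $\theta$ with the first potential $\varphi_1$ of the closing ray. The {\it trial ray} for $\theta$ starts with $\varphi'_1=\theta$ and uses only \row\ and \col\ moves. When $R'_i=S'_j$, it makes whichever of the two has been declared {\it preferred}. It stops when the move it attempts would leave the rectangle or enter an infinite cell.

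\begin{lemma}\label{shoot}
The trial ray that prefers \row\ stops at a \row\ move if and only if $\theta\geq\varphi_1$. The trial ray that prefers \col\ stops at a \col\ move if and only if $\theta\leq\varphi_1$.
\end{lemma}

\begin{proof}
Unprimed symbols refer to the closing ray. Suppose $\theta>\varphi_1$, with either preference. We show by induction that $\varphi'>\varphi$ and $\psi'<\psi$ on all rows and columns visited, and that no \col\ move is blocked. The inequalities hold at the first cell. After a \row\ move from $(i,j)$,
$$\varphi'_{i+1}=c_{i+1,j}-\psi'_j>c_{i+1,j}-\psi_j\geq\varphi_{i+1}.$$
If a \col\ move is attempted at $(i,j)$, then $R_i>R'_i\geq S'_j>S_j$. Hence $j<n$, and the closing ray visits a cell $(p,j+1)$ with $p\leq i$. Since $(p,j+1)$ and $(i,j)$ are finite, so is $(i,j+1)$, and the move is made. Lemma \ref{feasible}, applied to the trial ray, gives
$$\psi'_{j+1}\leq c_{p,j+1}-\varphi'_p<c_{p,j+1}-\varphi_p=\psi_{j+1}.$$
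So the trial ray stops at a \row\ move. By symmetry, it stops at a \col\ move if $\theta<\varphi_1$.

Along a fixed sequence of moves, $R'_i-S'_j$ is continuous and strictly decreasing in $\theta$. So the trial ray for $\varphi_1$ that prefers \row\ attempts the same moves as the trial ray for a slightly larger value. Likewise, the one that prefers \col\ attempts the same moves as the trial ray for a slightly smaller value. This settles the case $\theta=\varphi_1$.
\end{proof}

We now build a searchlight system. A {\it state} is a sequence of moves that is made by some ray. If it leads to the cell $(i,j)$, its level is $i+j$. Let $J$ be the set of values of $\theta=\varphi_i$ among the rays making these moves. Since the last \tie, all potentials are determined by $\theta$, and
\begin{equation}\label{straight}
R_i-S_j=\alpha e^{-\theta/\rho}-\beta e^{-(c_{ij}-\theta)/\sigma}
\end{equation}
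for positive constants $\alpha$ and $\beta$. This is the straightening of \cite{LRK}: all the cells traversed since the last \tie\ have been merged into one.

We store $(i,j,\alpha,\beta,J)$, which at the root is $(1,1,a_1,b_1,\reals)$. Let $\kappa$ be the unique zero of (\ref{straight}). By the definition of a ray, the children are as follows; each exists when its cell is finite and its set $J'$ is nonempty.
\begin{itemize}
\item \row: with $\Delta=c_{i+1,j}-c_{ij}$, we have $\alpha'=a_{i+1}+\alpha e^{\Delta/\rho}$, $\beta'=\beta$ and $J'=(J\cap(\kappa,\infty))+\Delta$.
\item \col: with $\Delta=c_{i,j+1}-c_{ij}$, we have $\alpha'=\alpha$, $\beta'=b_{j+1}+\beta e^{\Delta/\sigma}$ and $J'=J\cap(-\infty,\kappa)$.
\item \tie, only if $\kappa\in J$: we have $\alpha'=a_{i+1}$, $\beta'=b_{j+1}$ and
$$J'=\reals\cap[\kappa+c_{i+1,j+1}-c_{i,j+1},\ \kappa+c_{i+1,j}-c_{ij}].$$
\end{itemize}
In particular $J$ is always an interval, and we record which of its endpoints belong to it.

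A {\it target} is a finite cell $u=(k,l)$, and its height is $k+l$. Lemma \ref{closing}, applied to $[1,k]\times[1,l]$, shows that exactly one ray closes at $u$. The states of this ray form $\Pi(u)$.

\begin{lemma}\label{system}
These states and targets form a searchlight system with $N=\max(m+n,4)$ and $\tau=1$.
\end{lemma}

\begin{proof}
Properties (S1) and (S2) are clear. Let $\nu=(i,j,\alpha,\beta,J)$, and let $u=(k,l)$ be a target with $k\geq i$ and $l\geq j$; no other target can lie in $B(\nu)$. Consider the reduced problem on $[i,k]\times[j,l]$, with $a_i$ and $b_j$ replaced by $\alpha$ and $\beta$. Let $\theta(\nu,u)$ be the first potential of its closing ray. By (\ref{straight}), the continuations of rays through $\nu$ are exactly the rays of the reduced problem whose first potential lies in $J$. By uniqueness of closing rays,
\begin{equation}\label{member}
u\in B(\nu)\iff\theta(\nu,u)\in J.
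\end{equation}
For $u=(i,j)$ we have $\theta(\nu,u)=\kappa$. So if $B(\nu,1)$ is empty, then $\kappa\notin J$. In that case $\nu$ has at most one child and no ray closes there, which is (S4).

To prove (S3), use Lemma \ref{shoot}. It decides (\ref{member}) by one trial ray from each finite endpoint of $J$, with the preference chosen according to whether that endpoint belongs to $J$. Run each trial ray once, in $[i,m]\times[j,n]$, for at most $\ell$ attempted moves. For any target of height less than $i+j+\ell$, the run in its own rectangle is an initial part of this run.

For each row $k$, let $l_k$ be the column in which the run attempts to leave row $k$. If the run is blocked at a \row\ move in an earlier row, let $l_k$ be the column where that happens. In all other cases put $l_k=\infty$. The run for the target $(k,l)$ stops at a \row\ move exactly when $l\geq l_k$. Thus each endpoint of $J$ restricts $l$ to a half-line. Intersecting these with the interval of finite cells, and with $j\leq l<i+j+\ell-k$, gives one interval in each of at most $\ell$ rows. The total time is $O(\ell)$.
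\end{proof}

\begin{thm}\label{transport}
A minimizer of $\mathcal E$ with at most $m+n-1$ nonzero entries, together with its potentials $\varphi$ and $\psi$, can be computed exactly in expected time $O((m+n)\log^5(m+n))$.
\end{thm}

\begin{proof}
Compute $\Pi(m,n)$ by Lemma \ref{system} and Theorem \ref{search}. At the last state, and at each state from which a \tie\ is made, we have $\varphi_i=\kappa$. The equations $\varphi_i+\psi_j=c_{ij}$ on the visited cells then give all the potentials in linear time. Lemma \ref{closing} gives the plan.
\end{proof}

\begin{corollary}\label{line}
Let $\chi:\reals\to\reals\cup\{\infty\}$ be convex and computable in constant time, with $\chi(0)<\infty$. For masses at points $x_i$ and $y_j$ of the line and $c_{ij}=\chi(x_i-y_j)$, the bound of Theorem \ref{transport} holds. In particular, it holds for the Hellinger--Kantorovich distance.
\end{corollary}

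\begin{proof}
Sort the points; convexity of $\chi$ then gives (\ref{monge2}). A point has a partner at finite cost if and only if its nearest partner on the left or on the right is at finite cost. A point with no such partner contributes the constant $\rho a_i$ or $\sigma b_j$, and can be removed. By \cite{LMS}, the squared Hellinger--Kantorovich distance is $\min\mathcal E$ for $\rho=\sigma=1$, with $\chi(t)=-2\log\cos t$ for $|t|<\pi/2$ and $\chi(t)=\infty$ otherwise.
\end{proof}

\section{Examples}

{\bf Example 1.} Let $n=4$ and $w(i,j)=(j-i)^2$. The keys are as follows.
\begin{center}
\begin{tabular}{c|ccc}
$\delta(x,y)$ & $y=2$ & $y=3$ & $y=4$\\ \hline
$x=2$ & 2 & & \\
$x=3$ & 4 & 2 & \\
$x=4$ & 8 & 2 & 2
\end{tabular}
\end{center}
For $k=2$, the path $\Pi(4,2)$ consists of $\reals$, $(2,\infty)$ and $(4,\infty)$, with $\kappa=2,4,8$ in turn. For $k=3$, the path $\Pi(4,3)$ already ends at the root, with $\lambda=2$. The two descents in the proof of Theorem \ref{main} give $P=(0,1,2,3,4)$ and $Q=(0,2,4)$. Lemma \ref{exchange} turns these into the $3$-link path $(0,1,2,4)$, of weight $6$. As the table shows, distinct targets may share a key; none of our arguments assumes general position.

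\medskip
{\bf Example 2.} Given $x_1\leq\dots\leq x_n$, let $w(i,j)$ be the sum of the squared deviations of $x_{i+1},\dots,x_j$ from their mean. These weights satisfy (\ref{monge}), and prefix sums make each of them available in constant time \cite{Wu,Gronlund}. A lightest $k$-link path is an optimal clustering. So Theorem \ref{main} solves $k$-means on the line exactly in $O(n\log^6n)$ arithmetic operations, for every $k$ and independently of the spread of the data.

\medskip
{\bf Example 3.} Let $\rho=\sigma=1$, $a=(A,1)$ and $b=(1,A)$, where $A\geq1$. Let $c_{11}=c_{22}=0$ and $c_{12}=c_{21}=\log2$. If $A\leq2$, the closing ray makes a single \tie, and $\min\mathcal E=2(\sqrt A-1)^2$. If $A>2$, it makes the moves \col\ and \row, and reaches a state with $\alpha=1+A/2$ and $\beta=A+2$. The transported mass is then $\sqrt{\alpha\beta}$, and $\min\mathcal E=2(A+1)-\sqrt2(A+2)$. The two formulas agree at $A=2$.

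\end{document}
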